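\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\wH}{\widehat{H}}

\begin{document}

\title{\bf Montel operators that do not factor through Montel spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We solve in the negative the factorization problem
for Montel operators between Fr\'echet spaces. The main result is that there
exist a separable reflexive Fr\'echet space $F$ and an operator $F\to\ell_2$
which maps bounded sets to relatively compact sets but does not factor through
any Fr\'echet--Montel space. A second such operator does not even factor
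through a reflexive Fr\'echet space, and for every $N$ there is a product of
$N$ Montel operators which is not a product of $N+1$ of them. The strong dual
$E$ of $F$ is a reflexive (LB)-space such that $C(K,E)$ is not bornological
for any infinite compact $K$; this answers a question of Bierstedt and Schmets.
The construction adapts the weighted forests used by Ostrovskii (2021) in the
study of weak$^*$ derived sets.

\section{Introduction}

Let $F$ and $Y$ be locally convex spaces over the real or complex field. By an
{\it operator} we mean a continuous linear map. An operator $T:F\to Y$ is
called {\it Montel} if it maps bounded sets to relatively compact sets, and
{\it reflexive} if it maps them to relatively weakly compact sets. Thus a
Fr\'echet space is Montel, or reflexive, exactly when its identity operator is.
We say that $T$ {\it factors through} a space $Z$ if $T=SR$ for some operators
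$R:F\to Z$ and $S:Z\to Y$. An {\it (LB)-space} is a Hausdorff inductive limit
of a sequence of Banach spaces. For a compact Hausdorff space $K$, we write
$C(K,E)$ for the space of continuous $E$-valued functions on $K$ with the
topology of uniform convergence.

For Banach spaces, both classes of operators are described by factorization.
A compact operator is a product of two compact operators, and repeating this
one factors it through a Fr\'echet--Montel space. A weakly compact operator
factors through a reflexive Banach space, by the theorem of Davis, Figiel,
Johnson and Pe\l czy\'nski \cite{DFJP74}. The corresponding questions for
Fr\'echet spaces are the following.

\begin{itemize}
\item Does every Montel operator between Fr\'echet spaces factor through a
Fr\'echet--Montel space?
\item Does every reflexive operator between Fr\'echet spaces factor through a
reflexive Fr\'echet space?
\end{itemize}

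The factorization of Montel operators was investigated by Dierolf and
Doma\'nski \cite{DD93}. D\'iaz and Doma\'nski \cite{DiD98} proved that both
answers are positive if the domain is a distinguished K\"othe space
$\lambda_1(A)$. See also \cite{BW12}.

These questions are tied to an older one, due to Bierstedt and Schmets (see
\cite{Sch83,Bie88,FW08}): is $C(K,E)$ bornological whenever $E$ is an
(LB)-space? The connection was found in \cite{DD93}, where each of the
following assertions is shown to imply the next.

\begin{enumerate}[{\bf (a)}]
\item All regular (LB)-spaces are complete.
\item All Montel operators between complete (LB)-spaces factor through Montel
(LB)-spaces.
\item $C(\beta\N,E)$ is bornological for all complete (LB)-spaces $E$.
\end{enumerate}

So {\bf (c)} is the weakest of the three, and an example against {\bf (a)} or
{\bf (b)} would leave it undecided. The conclusion of {\bf (c)} holds when $E$
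is Montel \cite{DD93}, and Frerick and Wengenroth \cite{FW08} obtained further
positive results. As far as we know, the two factorization questions and the
question of Bierstedt and Schmets have remained open. We answer all three.

\begin{theorem}\label{T:Main}
{\bf (1)} There exist a separable reflexive Fr\'echet space $F$ and a Montel
operator $F\to\ell_2$ which does not factor through any Fr\'echet--Montel
space.

{\bf (2)} There exist a separable Fr\'echet space $G$ and a Montel operator
$G\to c_0$ such that every Fr\'echet space through which it factors contains a
subspace isomorphic to $c_0$. In particular, this operator does not factor
through any reflexive Fr\'echet space.
\end{theorem}

Part {\bf (1)} is the first case of a hierarchy.

\begin{theorem}\label{T:Products}
For every $N\in\N$ there is an operator from a separable reflexive Fr\'echet
space to $\ell_2$ which is a product of $N$ Montel operators between Fr\'echet
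spaces, but is not a product of $N+1$ such operators.
\end{theorem}

\begin{theorem}\label{T:CK}
There is a complete reflexive (LB)-space $E$, which is an inductive limit of
reflexive Banach spaces, such that $C(K,E)$ is not bornological for any
infinite compact Hausdorff space $K$.
\end{theorem}

The idea behind the construction comes from Ostrovskii's paper \cite{Ost21} on
weak$^*$ derived sets of convex sets. There the vertices of a forest are
labelled by integers increasing along each path, and the coefficient at a
vertex is the label of the preceding vertex. As a result, a bounded sequence of
convex combinations can lose mass only at the last step of the paths, and each
weak$^*$ derivation removes just one layer of the forest. We use the same
coupling of consecutive vertices in a scale of norms: a label is the weight of
the edge entering a vertex, and it is also the index of the first norm that
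puts a weight on the edges leaving it. On a bounded set, the labels can be
chosen one after another so that all edges of a path contribute little. This
gives a Montel operator. After another Montel operator is applied, the first
two edges of a path become interchangeable, and the choice is no longer
possible.

Weight matrices of a related kind go back to the K\"othe--Grothendieck example
of a Fr\'echet--Montel space with quotient $\ell_1$ (see \cite{Gro54}), and
transfinite chains of Mackey derivatives in an (LB)-space appear in
\cite{DD93}. Our proofs use only standard facts on Fr\'echet spaces
\cite{MV97} and the selection principle of Bessaga and Pe\l czy\'nski
\cite{BP58}. They are completed in Section \ref{S:Proof}.

\section{Forests and block spaces}\label{S:Blocks}

Consider the forest whose vertices are the nondecreasing sequences of positive
integers of length at most four, each joined to its one-term extensions. The
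label of a vertex is its last term. The terminal vertices are the quadruples
$n\le j\le i\le k$. We group them by their labels and set
\[
\Delta_k=\{(n,j,i)\in\N^3:\ n\le j\le i\le k\},\qquad k\in\N.
\]
Each $\Delta_k$ is finite. The property of this forest which we need is the
following.

\begin{lemma}\label{L:Path}
Let $\{\lambda_l\}_{l=1}^\infty$ be positive numbers, $n\in\N$ and $\ep>0$.
Then there are integers $n\le j\le i\le\kappa$ such that
\[
\frac{\lambda_n}{j}+\frac{\lambda_j}{i}+\frac{\lambda_i}{\kappa}<\ep .
\]
\end{lemma}

\begin{proof}
Choose $j$, then $i$, then $\kappa$, each time making the corresponding term
less than $\ep/3$.
\end{proof}

From now on $X$ stands for either $\ell_2$ or $c_0$.

\begin{definition}\label{D:Block}
For each $k\in\N$, let $V_k$ be a finite-dimensional space with a sequence of
norms $|\cdot|_1\le|\cdot|_2\le\cdots$ (we omit $k$ from their notation). Let
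$H_l$ be the Banach space of all sequences $v=(v_k)$, $v_k\in V_k$, for which
$(|v_k|_l)_k\in X$, with the norm $\|v\|_l=\|(|v_k|_l)_k\|_X$. The space
$H=\bigcap_l H_l$, with the norms $\|\cdot\|_l$, is called a {\it block space
over $X$}. Its subspace of finitely supported sequences is denoted by $H_{00}$.
\end{definition}

We regard $X$ itself as a block space in which each $V_k$ is the scalar field
and all norms are the modulus.

A block space $H$ is a separable Fr\'echet space, and $H_{00}$ is dense in $H$
and in every $H_l$. The diagonal map identifies $H$ with a closed subspace of
$\prod_l H_l$. If $X=\ell_2$, all $H_l$ are reflexive, and hence so is $H$.
The dual of $H_l$ is the $\ell_2$-sum or the $\ell_1$-sum of the duals of the
blocks. Therefore a bounded sequence in $H_l$ is weakly null if its supports
tend to infinity.

\begin{definition}
Let $Y$ be a Fr\'echet space. An operator $A:H_l\to Y$ has {\it small tails}
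if, for every continuous seminorm $r$ on $Y$,
\[
\lim_{\kappa\to\infty}\ \sup\{r(Av):\ \|v\|_l\le1,\ v_k=0\hbox{ for }k<\kappa\}=0 .
\]
\end{definition}

\begin{lemma}\label{L:Tails}
An operator $A:H_l\to Y$ has small tails in each of the following cases.
\begin{enumerate}[{\bf (1)}]
\item $A$ is Montel.
\item $H_l=c_0$, and $Y$ has no subspace isomorphic to $c_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $A$ does not have small tails. Since $H_{00}$ is dense, we can
find a continuous seminorm $r$, a number $\ep>0$, and vectors $v^1,v^2,\dots$
in the unit ball of $H_l$, with finite and successive supports, such that
$r(Av^m)>\ep$ for all $m$. The sequence $\{v^m\}$ is weakly null, and so is
$\{Av^m\}$.

In case {\bf (1)} the sequence $\{Av^m\}$ is also relatively compact. Hence it
converges to $0$, which is a contradiction.

In case {\bf (2)}, consider the images of $Av^m$ in the completion of
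$(Y/\ker r,\,r)$. They are weakly null and have norms greater than $\ep$. By
\cite{BP58}, such a sequence in a Banach space has a basic subsequence. After
passing to it, we obtain $\delta>0$ such that
\[
r\Big(\sum_m \alpha_m Av^m\Big)\ge\delta\max_m|\alpha_m|
\]
for all finitely nonzero sequences of scalars. The map
$(\alpha_m)\mapsto A(\sum_m\alpha_mv^m)$ is continuous from $c_0$ to $Y$. By
the last inequality it is an isomorphic embedding, which is again a
contradiction.
\end{proof}

\section{Reduction to a lifting property}\label{S:Reduction}

Theorems \ref{T:Main} and \ref{T:Products} are consequences of one statement.

\begin{proposition}\label{P:Lift}
For every block space $H$ over $X$ there exist a block space $\wH$ over $X$
and a Montel operator $T_H:\wH\to H$ with the following property.

Let $R$ be an operator from $\wH$ to a Fr\'echet space $Y$ such that $RA$ has
small tails for every $l$ and every operator $A:H_l\to\wH$. Then there is a
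linear map $\sigma:H_{00}\to\wH$ such that $T_H\sigma v=v$ for all
$v\in H_{00}$, and $R\sigma$ extends to an operator $U:H\to Y$.
\end{proposition}

The map $\sigma$ depends on $R$ and is not claimed to be continuous. Note that
every Montel operator $R$ satisfies the hypothesis, by Lemma
\ref{L:Tails}\,{\bf (1)}.

\begin{proof}[Derivation of Theorem \ref{T:Products}]
Let $H^0=\ell_2$ and let $Q_0$ be its identity operator. For $N\ge1$ put
\[
H^N=\widehat{H^{N-1}},\qquad Q_N=Q_{N-1}T_{H^{N-1}}:H^N\to\ell_2 .
\]
The space $H^N$ is separable and reflexive, and $Q_N$ is a product of $N$
Montel operators. We show by induction on $N\ge0$ that $Q_N$ is not a product
of $N+1$ Montel operators between Fr\'echet spaces.

For $N=0$ this holds because the unit ball of $\ell_2$ is not compact. Let
$N\ge1$, and suppose that $Q_N=S_{N+1}\cdots S_2S_1$ with all factors Montel.
Apply Proposition \ref{P:Lift} to $H=H^{N-1}$ and $R=S_1$. For $v\in H_{00}$
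we get
\[
Q_{N-1}v=Q_N\sigma v=S_{N+1}\cdots S_2Uv .
\]
By density, $Q_{N-1}=S_{N+1}\cdots S_2U$. As $S_2U$ is Montel, $Q_{N-1}$ is a
product of $N$ Montel operators, contrary to the induction hypothesis.
\end{proof}

\begin{proof}[Derivation of Theorem \ref{T:Main}]
{\bf (1)} Take $F=H^1$ and the operator $Q_1$. In a factorization through a
Fr\'echet--Montel space both factors are Montel, and we have just shown that
$Q_1$ is not a product of two Montel operators.

{\bf (2)} Take $H=X=c_0$, $G=\wH$, and the operator $T_H$. Suppose that
$T_H=SR$ is a factorization through a Fr\'echet space $Y$ which has no subspace
isomorphic to $c_0$. Here $H_l=c_0$ for all $l$, so Proposition \ref{P:Lift}
applies to $R$ by Lemma \ref{L:Tails}\,{\bf (2)}. For $v\in H_{00}$ we have
$SUv=T_H\sigma v=v$. Hence $SU$ is the identity of $c_0$, and $U$ embeds $c_0$
isomorphically in $Y$. This is a contradiction. The last assertion follows
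because closed subspaces of reflexive Fr\'echet spaces are reflexive.
\end{proof}

\section{Construction of the spaces $\wH$}\label{S:Construction}

Let $H$ be a block space with blocks $V_k$. Let $W_k$ be the
finite-dimensional space of all families
\[
w=\big(t,\ (a_s,b_s,c_s)_{s\in\Delta_k}\big)
\]
of vectors of $V_k$ which satisfy
\begin{equation}\label{E:Sum}
a_s+b_s+c_s=t\qquad\hbox{for every }s\in\Delta_k .
\end{equation}
We call $t$ the {\it output} of $w$. For $s=(n,j,i)$, the vectors $a_s,b_s,c_s$
should be thought of as lying on the three edges of the path with labels
$n,j,i,k$.

For $l\in\N$, define $|w|_l$ as the largest of the following numbers, where
$s=(n,j,i)$ ranges over $\Delta_k$:
\begin{enumerate}[{\bf (N1)}]
\item $|t|_l$, and $|a_s|_1$, $|b_s|_1$, $|c_s|_1$ for all $s$;
\item $j\,|a_s|_n$ for those $s$ with $n\le l$;
\item $i\,|b_s|_n$ for those $s$ with $j\le l$;
\item $k\,|c_s|_n$ for those $s$ with $i\le l$.
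\end{enumerate}
These are norms on $W_k$, and they increase with $l$. Let $\wH$ be the block
space over $X$ with blocks $W_k$. Let $T_H:\wH\to H$ send a sequence $(w_k)$ to
the sequence $(t_k)$ of its outputs. By {\bf (N1)}, $\|T_Hw\|_l\le\|w\|_l$, so
$T_H$ is an operator.

For integers $1\le l\le M$ we define linear maps $f^M$, $g^{M,l}$, $h^{M,l}$
from $V_k$ to $W_k$. The table gives the output of the image of $t\in V_k$, and
its triple $(a_s,b_s,c_s)$ at each $s=(n,j,i)\in\Delta_k$.
\[
\begin{array}{l|ccc}
 & f^Mt & g^{M,l}t & h^{M,l}t\\ \hline
\hbox{output} & t & 0 & t\\
i>M & (0,0,t) & (0,0,0) & (0,0,t)\\
i\le M\hbox{ and }n\le l<j & (t,0,0) & (t,-t,0) & (0,t,0)\\
\hbox{all other }s & (t,0,0) & (0,0,0) & (t,0,0)
\end{array}
\]
Condition \eqref{E:Sum} holds in every column, and $f^M$ does not depend on
$l$.

\begin{lemma}\label{L:Split}
Let $l\le M$ and $t\in V_k$. Then
\begin{enumerate}[{\bf (1)}]
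\item $f^Mt=g^{M,l}t+h^{M,l}t$;
\item $|g^{M,l}t|_{l'}\le M|t|_l$ for every $l'\in\N$;
\item $|h^{M,l}t|_l\le l\,|t|_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part {\bf (1)} is read off the table.

{\bf (2)} The output and all the vectors $c_s$ are zero. The vectors $a_s$ and
$b_s$ are nonzero only if $n\le l$ and $j\le i\le M$, and then they equal
$\pm t$. So each number in {\bf (N1)}--{\bf (N4)} is at most $M|t|_l$.

{\bf (3)} The numbers in {\bf (N1)} are at most $|t|_l$. If $n\le l$ and
$a_s\ne0$, then $j\le l$, so the numbers in {\bf (N2)} are at most $l|t|_l$.
If $j\le l$, then $b_s=0$. If $i\le l$, then $i\le M$ and $c_s=0$. Thus the
numbers in {\bf (N3)} and {\bf (N4)} vanish.
\end{proof}

We let these three maps act on sequences block by block. Each of them maps
$H_{00}$ into $\wH$. By part {\bf (2)}, moreover,
\begin{equation}\label{E:gOp}
g^{M,l}\hbox{ is an operator from the Banach space }H_l\hbox{ to }\wH .
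\end{equation}
It is essential that the bound in part {\bf (3)} does not involve $M$.

\section{Proofs of Proposition \ref{P:Lift} and Theorem \ref{T:CK}}\label{S:Proof}

We divide the argument into five steps. The first two concern an arbitrary
block space $H$. In the other three, $H=X=\ell_2$, $F=\wH$, $E$ is the strong
dual of $F$, and $K$ is an infinite compact Hausdorff space.

\begin{enumerate}[{\bf (A)}]
\item The operator $T_H$ is Montel.
\item The operator $T_H$ has the lifting property stated in Proposition
\ref{P:Lift}.
\item The space $E$ is complete and reflexive, and is an inductive limit of
reflexive Banach spaces. The functionals $u_k\in E$, where $u_k(w)$ is the
output of $w_k$, tend to $0$ in $E$.
\item Formula \eqref{E:Phi} below defines a linear functional $\Phi$ on
$C(K,E)$ which is bounded on bounded sets.
\item The functional $\Phi$ is not continuous.
\end{enumerate}

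\subsection{Proof of item (A)}

Let $B\subset\wH$ be bounded, and choose $\lambda_l>0$ with
$\|w\|_l\le\lambda_l$ for all $w\in B$ and all $l$. Fix $n$ and $\ep>0$, and
take $j,i,\kappa$ from Lemma \ref{L:Path}.

Let $w=(w_k)\in B$ and $T_Hw=(t_k)$. For $k\ge\kappa$ the triple $s=(n,j,i)$
belongs to $\Delta_k$. We apply \eqref{E:Sum} to $w_k$ at this $s$, and use
{\bf (N2)} with $l=n$, {\bf (N3)} with $l=j$, and {\bf (N4)} with $l=i$. This
gives
\[
|t_k|_n\le\frac{|w_k|_n}{j}+\frac{|w_k|_j}{i}+\frac{|w_k|_i}{\kappa}.
\]
Taking the norm of $X$ over $k\ge\kappa$, we obtain
\[
\|(0,\dots,0,t_\kappa,t_{\kappa+1},\dots)\|_n
\le\frac{\lambda_n}{j}+\frac{\lambda_j}{i}+\frac{\lambda_i}{\kappa}<\ep .
\]
The initial parts $(t_1,\dots,t_{\kappa-1})$ form a bounded subset of a
finite-dimensional space. Hence $T_H(B)$ is totally bounded for each norm
$\|\cdot\|_n$. Since $H$ is complete, $T_H(B)$ is relatively compact.

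\subsection{Proof of item (B)}

Let $R:\wH\to Y$ satisfy the hypothesis of Proposition \ref{P:Lift}, and let
$r_1\le r_2\le\cdots$ be seminorms defining the topology of $Y$. Choose
constants $C_m$ and positive integers $l_1<l_2<\cdots$ such that
\begin{equation}\label{E:Rbound}
r_m(Rw)\le C_m\|w\|_{l_m}\qquad(w\in\wH).
\end{equation}
By \eqref{E:gOp}, each operator $Rg^{M,l}:H_l\to Y$ has small tails. So we can
choose integers $1<\kappa_1<\kappa_2<\cdots$ such that
\begin{equation}\label{E:Small}
r_m(Rg^{l_\mu,l_m}v)\le2^{-\mu}\|v\|_{l_m}
\end{equation}
whenever $1\le m\le\mu$, $v\in H_{00}$, and $v_k=0$ for $k<\kappa_\mu$. Indeed,
only finitely many conditions are imposed on each $\kappa_\mu$.

Put $\kappa_0=l_0=1$. For $\mu\ge0$, let $P_\mu$ be the projection of $H_{00}$
onto the blocks with $\kappa_\mu\le k<\kappa_{\mu+1}$. Define
\[
\sigma v=\sum_{\mu\ge0}f^{l_\mu}P_\mu v\qquad(v\in H_{00}).
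\]
The sum is finite. Since $f^Mt$ has output $t$, we have $T_H\sigma v=v$.

Fix $m\ge1$ and write $v'=\sum_{\mu<m}P_\mu v$. By Lemma
\ref{L:Split}\,{\bf (1)},
\[
\sigma v=\sigma v'+\sum_{\mu\ge m}h^{l_\mu,l_m}P_\mu v
+\sum_{\mu\ge m}g^{l_\mu,l_m}P_\mu v .
\]
We estimate $r_m\circ R$ on each of the three terms.

The vector $v'$ lies in a finite-dimensional space which depends only on $m$.
Therefore $r_m(R\sigma v')\le D_m\|v'\|_{l_m}\le D_m\|v\|_{l_m}$ for some
constant $D_m$.

By Lemma \ref{L:Split}\,{\bf (3)}, the $k^{\rm th}$ block of the second term
has norm $|\cdot|_{l_m}$ at most $l_m|v_k|_{l_m}$, for every $k$. By
\eqref{E:Rbound}, this term contributes at most $C_ml_m\|v\|_{l_m}$.

By \eqref{E:Small}, the third term contributes at most
$\sum_{\mu\ge m}2^{-\mu}\|v\|_{l_m}\le\|v\|_{l_m}$.

Altogether,
\[
r_m(R\sigma v)\le(D_m+C_ml_m+1)\,\|v\|_{l_m}\qquad(v\in H_{00}).
\]
Thus $R\sigma$ is continuous on the dense subspace $H_{00}$ of $H$. As $Y$ is
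complete, $R\sigma$ extends to an operator $U:H\to Y$.

\subsection{Proof of item (C)}

The space $F$ is a reflexive Fr\'echet space. The strong dual of such a space
is complete, reflexive and bornological; see \cite[Chapters 23--25]{MV97}.

Let $F_l$ be the reflexive Banach spaces associated with $F$ in Definition
\ref{D:Block}. Since $F$ is dense in $F_l$, we may identify the unit ball of
$F_l^*$ with
\[
B_l=\{u\in E:\ |\langle u,w\rangle|\le\|w\|_l\hbox{ for all }w\in F\}.
\]
Each $B_l$ is bounded in $E$. Conversely, every bounded subset of $E$ is
equicontinuous because $F$ is barrelled, and so is contained in $\lambda B_l$
for some $\lambda$ and $l$. Being bornological, $E$ is therefore the inductive
limit of the spaces $F_l^*$.

If $B\subset F$ is bounded, then $T_H(B)$ is relatively compact in $\ell_2$ by
item {\bf (A)}. Hence $\sup_{w\in B}|u_k(w)|\to0$. This means that $u_k\to0$
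in $E$.

\subsection{Proof of item (D)}

As $K$ is infinite and Hausdorff, it contains pairwise disjoint nonempty open
sets $O_1,O_2,\dots$. Pick $x_k\in O_k$, and fix a free ultrafilter
$\mathcal U$ on $\N$. Let $\{e_k\}$ be the unit vector basis of $H=\ell_2$. We
shall show that
\begin{equation}\label{E:Phi}
\Phi(\psi)=\lim_{M\to\,\mathcal U}\ \lim_{k\to\,\mathcal U}\
\langle\psi(x_k),f^Me_k\rangle
\end{equation}
is well defined for every $\psi\in C(K,E)$.

The set $\psi(K)$ is compact, so $\psi(K)\subset\lambda B_l$ for some $\lambda$
and $l$. Let $M\ge l$. By \eqref{E:gOp}, the sequence $\{g^{M,l}e_k\}_k$ is the
image of $\{e_k\}$ under an operator $\ell_2\to F$. Hence it is bounded and
weakly null in $F$. Viewed as a sequence of functionals on the strong dual $E$,
it is therefore equicontinuous and pointwise null. It follows that it tends to
$0$ uniformly on the compact set $\psi(K)$. In particular,
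\begin{equation}\label{E:gNull}
\lim_{k\to\infty}\langle\psi(x_k),g^{M,l}e_k\rangle=0 .
\end{equation}
By Lemma \ref{L:Split}\,{\bf (3)}, $\|h^{M,l}e_k\|_l\le l$ for all $k$. Using
Lemma \ref{L:Split}\,{\bf (1)}, we conclude that
\[
\limsup_{k\to\infty}|\langle\psi(x_k),f^Me_k\rangle|\le\lambda l
\qquad\hbox{for all }M\ge l .
\]
So the inner limit in \eqref{E:Phi} exists for all $M\ge l$, the outer limit
exists, and
\begin{equation}\label{E:PhiBound}
|\Phi(\psi)|\le\lambda l\qquad\hbox{whenever }\psi(K)\subset\lambda B_l .
\end{equation}
Clearly $\Phi$ is linear. The ranges of the functions in a bounded subset of
$C(K,E)$ have a bounded union, which lies in a single set $\lambda B_l$. By
\eqref{E:PhiBound}, $\Phi$ is bounded on that subset.

\subsection{Proof of item (E)}

First let $\psi(x)=\chi(x)u$, where $\chi\in C(K)$ and $u\in F_l^*$, and let
$M\ge l$. The sequence $\{h^{M,l}e_k\}_k$ is bounded in $F_l$, and its
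$k^{\rm th}$ term is supported on the $k^{\rm th}$ block. Hence it is weakly
null in $F_l$, and $\langle u,h^{M,l}e_k\rangle\to0$. Together with
\eqref{E:gNull} this gives $\Phi(\psi)=0$.

Now choose continuous functions $\chi_k:K\to[0,1]$ which vanish outside $O_k$
and satisfy $\chi_k(x_k)=1$. The sets $O_k$ are disjoint, and $u_k\to0$ by item
{\bf (C)}. Therefore the series
\[
\varphi=\sum_{k=1}^\infty\chi_k\,u_k
\]
converges in $C(K,E)$. By the previous paragraph, $\Phi$ vanishes on all of its
partial sums. On the other hand, $\varphi(x_k)=u_k$, and
$\langle u_k,f^Me_k\rangle=1$ for all $k$ and $M$. Hence $\Phi(\varphi)=1$, and
$\Phi$ is not continuous.

\subsection{End of the proofs}

Items {\bf (A)} and {\bf (B)} prove Proposition \ref{P:Lift}. By Section
\ref{S:Reduction}, Theorems \ref{T:Main} and \ref{T:Products} follow. On a
bornological space, every linear functional which is bounded on bounded sets is
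continuous. So items {\bf (C)}--{\bf (E)} prove Theorem \ref{T:CK}. \qed

\subsection{Comment}

The local Banach spaces of $F$ are reflexive, but the norms on their blocks are
maxima, and the bound in Lemma \ref{L:Split}\,{\bf (3)} relies on this. Our
argument does not decide the Hilbertian case.

\begin{question}
Suppose that the topology of a Fr\'echet space $Z$ is given by Hilbertian
seminorms. Does every Montel operator from $Z$ to a Banach space factor through
a Fr\'echet--Montel space? Is $C(K,Z')$ bornological for every compact $K$,
where $Z'$ is the strong dual of $Z$?
\end{question}

\end{document}
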